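\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\x{{\bf x}}
\def\uu{{\bf u}}
\def\q{{\bf q}}
\def\W{\mathcal W}
\def\M{\mathcal M}
\def\ii{{\rm i}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Global isoperiodic deformations of the Hill curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dragovi\'c and Shramchenko showed that isoperiodic deformations of a hyperelliptic curve with branch points $0,\infty,x_1,\dots,x_g,u_1,\dots,u_g$ exist locally and that the functions $u_m(x_1,\dots,x_g)$ solve a second order system with rational coefficients. We prove a global version of this result in every genus. For any wavevector $0<q_1<\dots<q_g$, the system has exactly one analytic solution through the point $u_j=x_j=q_j^2$. This solution is real-analytic on the whole chamber $0<x_1<\dots<x_g$, and its graph consists of all real finite-gap spectra with bottom $0$ and this wavevector. We also prove that such a spectrum is determined by its wavevector and any $g+1$ of its $2g+1$ numbered edges, and we give an algebraic criterion for a solution of the system to be isoperiodic. For interlacing branch points and positive band periods, we determine exactly which $a$-periods give a deformation by nonsingular curves over the whole chamber.
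\end{abstract}

\section{Introduction}

The spatial frequencies of a finite-gap solution of the Korteweg-de Vries (KdV) equation are periods of a differential of the second kind on a hyperelliptic curve. The curves that produce solutions of a given period, the Hill curves, are therefore cut out by transcendental equations \cite{DMN,MM}, and it is an old problem to describe them effectively.

Dragovi\'c and Shramchenko \cite{DS} approach this problem by deformation. They write the finite branch points as $0,x_1,\dots,x_g,u_1,\dots,u_g$ and look for functions $\uu(\x)$ that keep the periods constant. Their main theorem \cite[Theorem 5]{DS} says that such functions solve a second order system with rational coefficients. They also prove existence, uniqueness and reality of the deformation in some neighbourhood of a given curve \cite[Theorem 6, Corollary 4]{DS}. To use these results one needs a Hill curve to start from, and the initial derivatives are given by Abelian integrals on it. We answer the following question: {\it how far does the deformation extend, is it single-valued, and can all Hill curves be obtained from the system without transcendental initial data?}

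Our main result is Theorem \ref{thm_main}. For each wavevector $\q$, the condition $u_j=x_j=q_j^2$ alone singles out one analytic solution of the system, and its Taylor coefficients are computed by rational operations. The solution is single-valued and real-analytic on the entire chamber
\[
\W=\{\x\in\mathbb R^g \;|\; 0<x_1<\dots<x_g\}.
\]
It passes analytically through the closing of gaps, and it reaches every real spectrum with bottom $0$ and wavevector $\q$. Here $x_j$ is an endpoint of the $j$th gap. Theorem \ref{thm_any} shows that global uniqueness holds for every other choice of independent branch points as well. Theorem \ref{thm_alpha} treats nonzero $a$-periods, and Theorem \ref{thm_system} gives a converse to \cite[Theorem 5]{DS} for complex curves.

Other coordinates on the set of Hill spectra are well known. Marchenko and Ostrovskii \cite{MO} use the heights of the slits of a comb, and Garnett and Trubowitz \cite{GT} use the lengths of the gaps; see also \cite{MM,KK}. Our device of letting a marked endpoint change sides when its gap closes corresponds to the signed gap lengths of \cite{GT}. Grinevich and Schmidt \cite{GS} describe isoperiodic flows by rational ordinary differential equations for the branch points together with the zeros of the differential.

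The closest results with branch points as coordinates prescribe both endpoints of one {\it band} and one endpoint of each other band. Meiman \cite{Mei} constructs Hill spectra from such data when the period is large enough. For compact unions of intervals with rational harmonic measures, existence and uniqueness theorems were obtained by Peherstorfer and Schiefermayr \cite{PS}. Dragovi\'c and Radnovi\'c \cite{DR} extended this uniqueness in their proof that the frequency map of an ellipsoidal billiard is injective on each component. Theorem \ref{thm_any} puts no restriction on the prescribed endpoints, and its proof uses the argument principle in place of extremal polynomials.

Section \ref{sect_curves} collects the background. In Section \ref{sect_system} we put the system into a short form and study its solutions locally. The main theorem is proved in Section \ref{sect_global}. Sections \ref{sect_any} and \ref{sect_alpha} deal with other choices of independent branch points and with nonzero $a$-periods. Section \ref{sect_kdv} contains the applications to periodic potentials, the KdV equation and comb regions.

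\section{Hyperelliptic curves and the quasi-momentum}\label{sect_curves}

\subsection{Curves and differentials}

We consider pairs consisting of a curve and a differential,
\[
\mu^2=\prod_{i=0}^{2g}(\lambda-E_i),\qquad dp=\frac{Q(\lambda)\,d\lambda}{2\mu},
\]
where the $E_i$ are distinct and $Q$ is a monic polynomial of degree $g$. The differentials $\Omega$ of \cite{DS} are exactly the differentials $-dp$; the $g$ free coefficients of $Q$ correspond to the $a$-periods. A family of pairs is {\it isoperiodic} if all periods of $dp$ are constant along it.

We split the $E_i$ into independent points $x_0,\dots,x_g$ and dependent points $u_1,\dots,u_g$, and put
\[
A=\prod_{k=0}^g(\lambda-x_k),\qquad U=\prod_{i=1}^g(\lambda-u_i),\qquad f=\frac QA=\sum_{k=0}^g\frac{c_k}{\lambda-x_k}.
\]
Note that $\sum c_k=1$. Translations of $\lambda$ preserve the periods. We therefore normalize $x_0=0$, write $\x=(x_1,\dots,x_g)$, and restore $x_0$ by translation when convenient. With $\partial_k=\partial/\partial x_k$, this means that $\partial_0u_m=1-\sum_{k\ge1}\partial_ku_m$.

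\subsection{Variations preserving the periods}

A dot denotes an infinitesimal variation of the pair at fixed $\lambda$, and a prime denotes $d/d\lambda$. The following lemma is standard; see \cite{GS}.

\begin{lemma}\label{lemma_var}
The periods of $dp$ are stationary if and only if
\begin{equation}\label{var}
(Q/\mu)^{\textstyle\cdot}=-(P/\mu)'
\end{equation}
for a polynomial $P$ of degree at most $g$. In this case $Q(E_i)\dot E_i=P(E_i)$ for all $i$.
\end{lemma}
{\it Proof.} The differential $(Q/\mu)^{\textstyle\cdot}d\lambda$ is odd under $\mu\mapsto-\mu$, is regular at infinity, and has at most double poles at the finite ramification points. Its periods vanish exactly when it has an odd meromorphic primitive. Such a primitive is regular at infinity and has at most simple poles, so it equals $-P/\mu$ with $\deg P\le g$. The last claim follows by comparing the coefficients of $(\lambda-E_i)^{-3/2}$. $\Box$

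\medskip
This recovers the local theory of \cite{DS} in the form we need.

\begin{corollary}\label{cor_local}
If all $Q(u_m)\ne0$, then $(\x,\uu,Q)\mapsto(\x,\text{periods})$ is a local analytic isomorphism, over $\mathbb C$ and, for real data, over $\mathbb R$. Conversely, in any differentiable isoperiodic family parametrized by $\x$ we have $Q(u_m)\neq0$ and
\begin{equation}\label{first}
\partial_ku_m=\frac{c_k}{(u_m-x_k)f(u_m)},\qquad 0\le k\le g .
\end{equation}
\end{corollary}
{\it Proof.} If $\dot\x=0$ and the periods are stationary, then $P$ has the $g+1$ zeros $x_k$. Hence $P=0$, $\dot\uu=0$ and $\dot Q=0$, and the inverse function theorem applies. For real data we use the integrals between consecutive branch points, each of which is real or purely imaginary.

Conversely, for the variation $\partial_k$ interpolation gives $P=c_kA/(\lambda-x_k)$. Thus $f(u_m)\partial_ku_m=c_k/(u_m-x_k)$. Since some $c_k$ is nonzero, $f(u_m)\ne0$. $\Box$

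\subsection{Real curves and Hill curves}\label{sect_real}

A {\it real spectrum} is a sequence $E_0<E_1\le E_2<\dots<E_{2g-1}\le E_{2g}$. Its {\it gaps} are $\Gamma_0=(-\infty,E_0]$ and $\Gamma_j=[E_{2j-1},E_{2j}]$. A gap is called {\it closed} if it is a point, and {\it open} otherwise. The {\it bands} are $B_j=[E_{2j-2},E_{2j-1}]$, $1\le j\le g$, and $[E_{2g},\infty)$. Outside the gaps we take the branch
\[
\mu=\sqrt{\lambda-E_0}\,\prod_{j=1}^gs_j,\qquad s_j=\sqrt{(\lambda-E_{2j-1})(\lambda-E_{2j})}\sim\lambda\quad(\lambda\to\infty).
\]

For a real spectrum we normalize $dp$ by $\oint_{a_j}dp=0$, where $a_j$ is a loop around $\Gamma_j$. Any real polynomial $Q$ satisfying these conditions has a zero $\xi_j$ in each $\Gamma_j$, $j\ge1$, interior to it if the gap is open. So there is no nonzero solution of degree less than $g$, and exactly one monic solution of degree $g$. It depends analytically on the $E_i$, also at closed gaps, because the loops can be kept fixed. The {\it quasi-momentum}
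\[
p(\lambda)=\int_{E_0}^\lambda\prod_{j=1}^g\frac{\lambda-\xi_j}{s_j}\;\frac{d\lambda}{2\sqrt{\lambda-E_0}}
\]
is single-valued outside the gaps, and $p(\bar\lambda)=\overline{p(\lambda)}$. Inserting or deleting a closed gap does not change $p$.

Write $p=N+\ii L$ in the closed upper half-plane. The signs of the integrand show the following. On the bands, $L=0$ and $N$ is strictly increasing. On $\Gamma_j$, the function $N$ equals a constant $q_j$, and $L>0$ at interior points. Here $q_0=0$, and we call $\q=(q_1,\dots,q_g)\in\W$ the {\it wavevector}. The $b$-periods of $dp$ are $\pm2q_j$. Since $p$ is real near $+\infty$ and imaginary near $-\infty$, its expansion at infinity has no constant term:
\begin{equation}\label{asymp}
p=\sqrt\lambda+O(\lambda^{-1/2}).
\end{equation}

The smooth real finite-gap potentials $v$ of $-d^2/dX^2+v$ with a given spectrum have period $T$ if and only if $q_j=\pi n_j/T$ with $n_j\in\mathbb N$ for all open gaps \cite{DMN,MO}. The curve is then a {\it Hill curve}, the Hill discriminant is $2\cos Tp$, and $\Gamma_j$ is the gap number $n_j$. This is the Hill condition of \cite{DS}, up to a factor $\ii$ due to the sign convention for the operator.

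\section{The system of equations for the dependent branch points}\label{sect_system}

\subsection{The system and its converse}

For a fixed $m$, put
\[
r_k=\partial_ku_m,\qquad U_m=\frac{U}{\lambda-u_m},\qquad \Sigma=\sum_{j=0}^g\frac{1+r_j}{u_m-x_j},\qquad K_{kn}=r_k\,\partial_n\log\frac{U_m(x_k)}{U_m(u_m)},
\]
where the last derivative is a total one. For $1\le m,k,n\le g$ and $k\ne n$, consider the equations
\begin{align}
2\partial_k\partial_nu_m&=\frac{r_k-r_n}{x_k-x_n}-\frac{r_n(1+r_k)}{u_m-x_k}-\frac{r_k(1+r_n)}{u_m-x_n}+r_kr_n\Sigma+\frac{K_{kn}+K_{nk}}2,\label{mixed}\\
2\partial_k^2u_m&=-\sum_{\substack{j=0\\ j\ne k}}^g\frac{r_k-r_j}{x_k-x_j}+\frac{(1+r_k)(1-2r_k)}{u_m-x_k}+r_k^2\Sigma+K_{kk}.\label{diag}
\end{align}
This is the system of \cite[Theorem 5]{DS} with its interpolation sums evaluated. Indeed, the Lagrange basis polynomials $l_i$ for the nodes $u_i$ satisfy
\begin{gather*}
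\sum_i\frac{l_i(y)}{z-u_i}=\frac{1-U(y)/U(z)}{z-y},\\
\frac1{u_m-y}-\sum_{i\ne m}\frac{l_i(y)}{u_m-u_i}=l_m(y)\Big(\frac1{u_m-y}+\sum_{i\ne m}\frac1{u_m-u_i}\Big).
\end{gather*}
The first identity with $(y,z)=(0,x_k),(x_k,x_j)$ and the second with $y=x_0,\dots,x_g$ turn the equations of \cite{DS} into \eqref{mixed}, \eqref{diag}. We include a direct derivation of this form.

\begin{theorem}\label{thm_system}
Let $\uu(\x)$ be holomorphic near a point $\x^0$ at which the branch points are distinct. The corresponding curves form an isoperiodic family for some choice of $dp$ if and only if $\uu$ solves \eqref{mixed}, \eqref{diag} and, at the single point $\x^0$, the matrix
\[
M_{mk}=(u_m-x_k)\,\partial_ku_m,\qquad 1\le m\le g,\quad 0\le k\le g,
\]
has rank one and nonzero row sums. The differential is then determined by $c_k=M_{mk}/\sum_jM_{mj}$.
\end{theorem}
{\it Proof.} Let the family be isoperiodic. The claims about $M$ follow from \eqref{first}. For the variation $\partial_n$, equation \eqref{var} multiplied by $2\mu/A$ reads
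\[
2\partial_nf+f\Big(\sum_i\frac{\partial_nu_i}{\lambda-u_i}-\frac1{\lambda-x_n}\Big)=\frac{c_n}{\lambda-x_n}\Big(\frac2{\lambda-x_n}-\sum_{j=0}^g\frac1{\lambda-x_j}+\sum_i\frac1{\lambda-u_i}\Big).
\]
Take the residue at $x_k$, $k\ne n$, and the constant term at $u_m$. Using \eqref{first} and its consequence $f'(u_m)/f(u_m)=-\sum_jr_j/(u_m-x_j)$, we get
\[
2\partial_nc_k=\frac{c_k-c_n}{x_k-x_n}+c_k\,\partial_n\log U(x_k),\qquad
2\partial_n\log f(u_m)=\frac{1+r_n}{u_m-x_n}-r_n\Sigma+\partial_n\log U_m(u_m),
\]
with total derivatives throughout. Differentiating \eqref{first} now gives, for all $0\le k\ne n\le g$,
\begin{equation}\label{unsym}
2\partial_nr_k=\frac{r_k-r_n}{x_k-x_n}-\frac{r_n(1+r_k)}{u_m-x_k}-\frac{r_k(1+r_n)}{u_m-x_n}+r_kr_n\Sigma+K_{kn}.
\end{equation}
Symmetrizing in $k$ and $n$ gives \eqref{mixed}. Translation invariance gives $\sum_nr_n=1$ and $\sum_n\partial_nr_k=\sum_nK_{kn}=0$, with sums over $0\le n\le g$. Hence the sum of \eqref{unsym} over $n\ne k$ gives \eqref{diag}.

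Conversely, write $M_{mk}=d_mc_k$ at $\x^0$ with $\sum c_k=1$, and define $f$ and $Q=Af$ by these $c_k$. The identity $\sum_k\partial_ku_m=1$ says that $d_mf(u_m)=1$. So $Q(u_m)\neq0$ and \eqref{first} holds at $\x^0$. By Corollary \ref{cor_local} there is an isoperiodic family with the same values and first derivatives at $\x^0$ as $\uu$. Both solve \eqref{mixed}, \eqref{diag}, which determine all higher derivatives, so they coincide. $\Box$

\subsection{Solutions through a totally degenerate curve}

The system is singular where $u_m=x_m$. By a solution near such a point we mean analytic functions with $u_m\not\equiv x_m$ for all $m$ that satisfy the equations wherever these are defined.

\begin{lemma}\label{lemma_germ}
Let $\x^*$ have distinct nonzero coordinates. Equations \eqref{diag} have at most one solution analytic near $\x^*$ with $\uu(\x^*)=\x^*$. Its Taylor coefficients lie in $\mathbb Q(x_1^*,\dots,x_g^*)$.
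\end{lemma}
{\it Proof.} Put $t=\x-\x^*$ and $w_m=u_m-x_m$. Separating the singular terms of \eqref{diag}, we obtain
\begin{equation}\label{sing}
2\partial_k^2w_m=(2+\partial_mw_m)\frac{(\partial_kw_m)^2}{w_m}+(1-\delta_{km})\frac{\partial_kw_m\,\partial_kw_k}{w_k}+G_{mk}.
\end{equation}
Here $G_{mk}$ is a polynomial in the first derivatives. Its coefficients are rational functions of $(\x,{\bf w})$ over $\mathbb Q$, regular at $(\x^*,0)$. Substituting $u_m=x_m$ and $r_j=\delta_{jm}$ shows that $G_{mk}=0$ whenever $w_m$ and its gradient vanish. Below, the order of an expression is its order in $\varepsilon$ after the substitution $t\mapsto\varepsilon t$.

We first find the linear terms. Let $H_m$ be the lowest homogeneous part of $w_m$, of degree $n\ge1$, and let $\gamma_m=\partial_mw_m(\x^*)$. The order of $G_{mk}$ is at least $n-1$. So the terms of order $n-2$ in \eqref{sing} give
\[
2\partial_k^2H_m=(2+\gamma_m)\frac{(\partial_kH_m)^2}{H_m}+(1-\delta_{km})\frac{\partial_kH_m\,\partial_kH_k}{H_k}.
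\]
Multiply by $t_k^2/H_m$ and let $t_k\to\infty$. With $d_{mk}=\deg_{t_k}H_m$, we find
\[
d_{mk}\big(2+\gamma_md_{mk}+(1-\delta_{km})d_{kk}\big)=0 .
\]
If $\gamma_m=0$, then $d_{mk}=0$ for all $k$, which is impossible. Hence each $H_m$ is linear, $d_{mm}=1$ and $\gamma_m=-2$. For $k\ne m$ the relation becomes $d_{mk}(3-2d_{mk})=0$. Thus $H_m=-2t_m$.

Now let $w_m^{(n)}$ be the homogeneous part of degree $n\ge2$, and let $\vartheta_k=t_k\partial_k$. The factors $2+\partial_mw_m$ and $\partial_kw_m$, $k\ne m$, have order at least one. Therefore the terms of order $n-2$ in \eqref{sing}, multiplied by $t_k^2$, express
\begin{equation}\label{rec}
2\vartheta_m^2\,w_m^{(n)}\quad(k=m),\qquad \vartheta_k(2\vartheta_k-3)\,w_m^{(n)}\quad(k\ne m)
\end{equation}
rationally through the parts of $w_1,\dots,w_g$ of degree less than $n$. Every nonconstant monomial is an eigenvector of all these operators, and at least one of its eigenvalues is a nonzero integer. This determines $w_m^{(n)}$ and proves both claims by induction. $\Box$

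\section{Global deformations of Hill curves}\label{sect_global}

\subsection{The wavevector map}

Let $\M$ be the set of $(\x,\uu)\in\mathbb R^{2g}$ such that $x_1,u_1>0$ and both of $x_j,u_j$ are smaller than both of $x_{j+1},u_{j+1}$. This set is open and convex. A point of $\M$ is a real spectrum with $E_0=0$, in which $\Gamma_j$ has a marked endpoint $x_j$ and a second endpoint $u_j$. The two may come in either order or coincide. Define
\[
\mathcal F:\M\to\W\times\W,\qquad \mathcal F(\x,\uu)=(\x,\q).
\]

\begin{lemma}\label{lemma_etale}
The map $\mathcal F$ is a local analytic diffeomorphism at every point of $\M$, including those with closed gaps.
\end{lemma}
{\it Proof.} Both $p-q_j$ and $s_j$ take opposite values on the two banks of $\Gamma_j$, and their ratio is bounded at the endpoints. Hence
\[
p=q_j+s_j\phi_j
\]
with $\phi_j$ holomorphic near $\Gamma_j$. It follows that $2\pi\ii q_j=\oint_{a_j}p\,d\lambda/s_j$ is analytic on $\M$. By the Cauchy formula, $\phi_j$ is analytic in the parameters too. Moreover, $\phi_j(u_j)\ne0$. For an open gap this holds because $Q(u_j)\ne0$, and for a closed gap because $\phi_j(u_j)=p'(u_j)>0$.

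Consider a variation with $\dot\x=0$ and $\dot\q=0$. Near $\Gamma_j$ we have
\begin{equation}\label{pdot}
s_j\dot p=(\lambda-x_j)\big((\lambda-u_j)\dot\phi_j-\tfrac12\dot u_j\phi_j\big),
\end{equation}
so $\mu\dot p$ is holomorphic there and vanishes at $x_j$. Near $\Gamma_0$, both $\mu$ and $\dot p$ are $\sqrt\lambda$ times a holomorphic function. Thus $\mu\dot p$ is entire and vanishes at $0,x_1,\dots,x_g$. By \eqref{asymp} it is $O(\lambda^g)$, so $\dot p=0$. Now \eqref{pdot} gives $\dot u_j\phi_j(u_j)=0$, that is, $\dot\uu=0$. $\Box$

\begin{lemma}\label{lemma_bounds}
For a real spectrum with $E_0=0$, put $e=E_{2g}$. Every bounded band $B_j=[a,b]$ satisfies
\begin{equation}\label{bounds}
\sqrt{e-b}\le\frac{q_g}\pi\Big(1+\log\frac{8e}{b-a}\Big),\qquad
b-a\ge e\,\exp\Big(-\frac{\pi\sqrt{2e}}{q_j-q_{j-1}}\Big).
\end{equation}
\end{lemma}
{\it Proof.} Extend $L$ by $L(\bar\lambda)=L(\lambda)$. Then $L$ is continuous on $\mathbb C$ and harmonic off the bands, and $\Delta L=2\,dN$ by the Cauchy-Riemann equations. The function $\re\sqrt{e-\lambda}-L$ is superharmonic in $\mathbb C\setminus[e,\infty)$. It vanishes on $[e,\infty)$ and, by \eqref{asymp}, at infinity. It is therefore a Green potential of this domain:
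\begin{equation}\label{green}
\re\sqrt{e-\lambda}-L(\lambda)=\frac1\pi\int_0^e\log\left|\frac{\sqrt{e-\lambda}+\sqrt{e-s}}{\sqrt{e-\lambda}-\sqrt{e-s}}\right|dN(s)\ \ge 0 .
\end{equation}
For $\lambda\in[a,b]$, the left side is at least $\sqrt{e-b}$ and the kernel is at most $\log(4e/|\lambda-s|)$. The mean of $-\log|\lambda-s|$ over $\lambda\in[a,b]$ is at most $1+\log(2/(b-a))$, and $dN$ has mass $q_g$ on $[0,e]$. Averaging over $[a,b]$ gives the first inequality.

By \eqref{green}, $L\le\sqrt{2e}$ on the circle $|\lambda-a|=e$. Since $L(a)=0$, Jensen's formula gives
\[
\sqrt{2e}\ge\frac1\pi\int_{|s-a|<e}\log\frac e{|s-a|}\,dN(s)\ge\frac{q_j-q_{j-1}}\pi\log\frac e{b-a}.
\]
This is the second inequality. $\Box$

\begin{corollary}\label{cor_compact}
Consider a sequence of real spectra with $E_0=0$ whose wavevectors converge in $\W$. Suppose that $g$ of the points $E_1,\dots,E_{2g}$ form a vector converging in $\W$. Then $E_{2g}$ is bounded and the lengths of the bands are bounded away from zero. In particular, $\mathcal F$ is proper.
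\end{corollary}
{\it Proof.} Suppose that $e=E_{2g}\to\infty$ along a subsequence. Then $0$ and the $g$ given points eventually lie in the $g$ bounded bands, so two of them lie in the same band $[a,b]$ and are its endpoints. Thus $b$ is bounded and $b-a$ is bounded below. This contradicts the first inequality in \eqref{bounds}. So $e$ is bounded. It is also bounded away from zero, and the second inequality bounds the bands from below. $\Box$

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
Let $g\ge1$, $\q\in\W$ and $\x^*=(q_1^2,\dots,q_g^2)$.
\begin{itemize}
\item[(a)] System \eqref{mixed}, \eqref{diag} has exactly one solution analytic near $\x^*$ with $\uu(\x^*)=\x^*$. Its Taylor coefficients lie in $\mathbb Q(q_1^2,\dots,q_g^2)$.
\item[(b)] This solution extends to a single-valued function $\uu(\x;\q)$, real-analytic on all of $\W\times\W$. For fixed $\q$, its graph is the set of all points of $\M$ with wavevector $\q$. Thus for every $\x\in\W$ there is exactly one real spectrum with $E_0=0$ and wavevector $\q$ in which $x_j$ is an endpoint of $\Gamma_j$ for each $j$.
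\item[(c)] Omit $x_j$ and $q_j$, and let $\hat p$ be the quasi-momentum of the spectrum given by {\rm(b)} for the remaining data, with $\hat p=\sqrt\lambda$ if $g=1$. Let $\chi_j$ be the real point where $\hat p=q_j$. Then
\[
\operatorname{sign}\big(x_j-u_j(\x;\q)\big)=\operatorname{sign}(x_j-\chi_j).
\]
\end{itemize}
\end{theorem}
{\it Proof.} We use Hadamard's global inversion argument; compare \cite{KK}. By Lemma \ref{lemma_etale} and Corollary \ref{cor_compact}, $\mathcal F$ is a proper local diffeomorphism, hence a covering. Since $\M$ and $\W\times\W$ are convex, $\mathcal F$ is an analytic diffeomorphism. Define $\uu(\x;\q)$ by its inverse.

The wavevector is unchanged when $x_j$ and $u_j$ are exchanged. So $\partial\q/\partial x_j=\partial\q/\partial u_j$ wherever $u_j=x_j$. Implicit differentiation then gives
\begin{equation}\label{minus}
\partial_ju_j=-1\qquad\text{wherever } u_j=x_j .
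\end{equation}
In particular $u_j\not\equiv x_j$. Where all gaps are open, the curves form an isoperiodic family, so $\uu$ solves the system by Theorem \ref{thm_system}. When all gaps are closed we have $p=\sqrt\lambda$, and hence $\uu(\x^*;\q)=\x^*$. Together with Lemma \ref{lemma_germ}, this proves (a) and (b).

In (c), the point $\chi_j$ is interior to the band of $\hat p$ that follows the gap marked by $x_{j-1}$. Hence it lies in the interval over which $x_j$ ranges when the other coordinates are fixed. Inserting or deleting a closed gap does not change the quasi-momentum. So the uniqueness in (b) shows that $u_j=x_j$ if and only if $x_j=\chi_j$. At this point $\partial_j(x_j-u_j)=2$ by \eqref{minus}, which gives the sign. $\Box$

\medskip
In particular, the nonsingular curves with wavevector $\q$ and the ordering $0<u_1<x_1<\dots<u_g<x_g$ used in \cite{DS} correspond bijectively to the points of the region $\{\x\in\W\;|\;x_j>\chi_j\text{ for all }j\}$. The walls of this region are given by the solutions in genus $g-1$.

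\begin{example}
With $t_k=x_k-q_k^2$, the first step of the recursion \eqref{rec} gives
\[
u_m=q_m^2-t_m+\frac{3t_m^2}{4q_m^2}+\sum_{k\ne m}\frac{q_m^2\,t_k^2}{q_k^2(q_m^2-q_k^2)}+O(|t|^3).
\]
For $g=1$ we have $q\oint_{a_1}d\lambda/\mu=\oint_{a_1}p\,d\lambda/\mu=2\pi\ii$. By Gauss's formula, the solution is then the curve on which the arithmetic-geometric mean of $\sqrt x$ and $\sqrt u$ equals $q$.
\end{example}

\section{Arbitrary choice of the independent branch points}\label{sect_any}

In \cite{DS} the branch points may be split into dependent and independent ones in any way. We now prove global uniqueness in this generality. Let $\mathcal L_\q$ be the set of real spectra with wavevector $\q$ and all gaps open, with $E_0$ arbitrary. Put $\epsilon_i=(-1)^{\lfloor i/2\rfloor}$.

\begin{lemma}\label{lemma_signs}
Let $E,\tilde E\in\mathcal L_\q$ have no finite branch point in common. Then the sequence $\epsilon_i(\tilde E_i-E_i)$, $0\le i\le2g$, has at most $g$ changes of sign.
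\end{lemma}
{\it Proof.} Call two intervals {\it nested} if one contains the other. Let $\beta$ be the number of nested pairs $B_j,\tilde B_j$ and $\gamma$ the number of nested pairs $\Gamma_j,\tilde\Gamma_j$, for $1\le j\le g$. The number of sign changes is $\beta+(g-\gamma)$, so we must show that $\beta\le\gamma$.

Consider $F=p-\tilde p$ in the closed upper half-plane. On the real line, $p$ equals $q_j$ exactly at the endpoints of $\Gamma_j$, and likewise for $\tilde p$. So $F$ is nonzero at all the branch points. It is analytic at the other real points, and by \eqref{asymp} we have $F\sim C\lambda^{-\kappa}$ at infinity, with $C\ne0$ and $\kappa\ge1/2$. Thus $F$ has finitely many zeros.

Let $\theta$ be the argument of $F$, continued along the real line by passing above the zeros. It jumps by $-\pi\nu$ at a zero of order $\nu$. The argument principle gives
\begin{equation}\label{argument}
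\theta(+\infty)-\theta(-\infty)\ge\pi\kappa\ge\pi/2 .
\end{equation}
Where $\re F=N-\tilde N$ is nonzero, let $n(\lambda)$ be the integer nearest to $\theta/\pi$. This function is locally constant. The real zeros of $\re F$ are the points of the sets $\Gamma_j\cap\tilde\Gamma_j$, together with finitely many points interior to bands of both spectra, at which $F=0$. We follow the changes of $n$ from left to right.

At each isolated zero of $\re F$, the integer $n$ drops by at least one. If $B_j,\tilde B_j$ are nested, then $N-\tilde N$ has opposite signs at the ends of the smaller band. So there are at least $\beta$ isolated zeros.

Next, let $j\ge1$ and let $\Gamma_j\cap\tilde\Gamma_j=[a,b]$ be nonempty. Just to the left of $a$, one spectrum is in its gap, with $N=q_j$ and $L>0$, while the other is in a band, with $N<q_j$ and $L=0$. Hence $\re F\cdot\im F>0$ there. In the same way $\re F\cdot\im F<0$ just to the right of $b$. As $F(a)$ and $F(b)$ are imaginary and nonzero,
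\begin{equation}\label{ends}
\theta(a)=\pi n(a-0)+\pi/2,\qquad \theta(b)=\pi n(b+0)-\pi/2 .
\end{equation}
On $[a,b]$ the function $F$ is imaginary. So $n(b+0)-n(a-0)=1-\nu_j$, where $\nu_j$ counts the zeros of $F$ in $(a,b)$ with multiplicity. If the gaps are not nested, then $L-\tilde L$ has opposite signs at $a$ and $b$, and $\nu_j\ge1$. Thus these intervals together raise $n$ by at most $\gamma$.

Finally, let $\Gamma_0\cap\tilde\Gamma_0=(-\infty,b_0]$. On this ray $\theta$ does not increase, and the second formula in \eqref{ends} holds at $b_0$. Near $+\infty$ the function $F$ is real, so $\theta(+\infty)=\pi n(+\infty)$. Hence \eqref{argument} gives
\[
0\le n(+\infty)-n(b_0+0)\le\gamma-\beta. \qquad\Box
\]

\begin{theorem}\label{thm_any}
Let $\q\in\W$ and let $I\subset\{0,\dots,2g\}$ be any set of $g+1$ indices. Then $E\mapsto(E_i)_{i\in I}$ is an analytic diffeomorphism of the whole of $\mathcal L_\q$ onto an open subset of $\mathbb R^{g+1}$. If $0\in I$, every boundary point of this subset with distinct coordinates comes from a real spectrum with wavevector $\q$ and a closed gap.
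\end{theorem}
{\it Proof.} The zeros of $Q$ are interior to the gaps. By Corollary \ref{cor_local}, the $E_i$ with $i\in I$ are therefore local coordinates everywhere on $\mathcal L_\q$.

Suppose that $E,\tilde E\in\mathcal L_\q$ agree on $I$ and that $E_l\ne\tilde E_l$ for some $l$. Move $\tilde E$ slightly in these coordinates so that the signs of $\epsilon_i(\tilde E_i-E_i)$ strictly alternate along the $g+2$ indices of $I\cup\{l\}$. After a further small translation of $\tilde E$, the two spectra have no finite branch point in common. There are now at least $g+1$ sign changes, contrary to Lemma \ref{lemma_signs}. So the map is injective.

Let $0\in I$, and take a sequence in $\mathcal L_\q$ whose images tend to a boundary point with distinct coordinates. By Corollary \ref{cor_compact}, applied after translating $E_0$ to $0$, a subsequence converges to a real spectrum with wavevector $\q$. This limit is not in $\mathcal L_\q$, so it has a closed gap. $\Box$

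\medskip
Since $\dim\mathcal L_\q=g+1$, the number of prescribed branch points cannot be reduced.

\section{Differentials with nonzero $a$-periods}\label{sect_alpha}

In this section $Q$ is any real monic polynomial of degree $g$, and
\begin{equation}\label{order}
0=x_0<u_1<x_1<\dots<u_g<x_g .
\end{equation}
We keep the branch of $\mu$ from Section \ref{sect_real} and consider $p=\int_0^\lambda dp$ in the closed upper half-plane. Define real numbers $\ell_j,h_j$ by
\[
\ell_j=p(u_j)-p(x_{j-1}),\qquad \ii h_j=p(x_j)-p(u_j).
\]
Up to orientation, the $a$-periods are $2\ii h_j$ and the $b$-periods are $2(\ell_1+\dots+\ell_j)$. For a real spectrum, $h_j=0$ and $\ell_j>0$.

\begin{theorem}\label{thm_alpha}
Let $\ell_1,\dots,\ell_g>0$ and $h_1,\dots,h_g\in\mathbb R$. A differentiable isoperiodic family with these periods, satisfying \eqref{order} for all $\x\in\W$, exists if and only if all $h_j>0$. In that case it is real-analytic and contains every real pair satisfying \eqref{order} with these periods.
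\end{theorem}
{\it Proof.} Put $X=\prod_{j\ge1}(\lambda-x_j)$. For $Q=X$, the derivative $p'$ is positive on the bands and is a positive multiple of $\ii$ on the bounded gaps. So, for general $Q$, the numbers $\ell_j$ and $h_j$ are integrals of $Q/X$ with positive weights over $(x_{j-1},u_j)$ and $(u_j,x_j)$. If all $\ell_j>0$, then $Q$ has the sign of $X$ at a point of each bounded band, and at $+\infty$. Hence $Q$ has $g$ simple real zeros $\xi_1<\dots<\xi_g$ separating these points.

\paragraph{Part 1: sufficiency.} Let $\mathcal N$ be the open set of triples $(\x,\uu,Q)$ for which all $\ell_j,h_j>0$. For fixed $(\x,\uu)$, the admissible $Q$ form a convex set containing $X$. So $\mathcal N$ is connected. On $\mathcal N$, the polynomial $Q$ also has the sign of $X$ at a point of each bounded gap. Therefore $u_j<\xi_j<u_{j+1}$, where $u_{g+1}=\infty$. By Corollary \ref{cor_local}, the map
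\[
\mathcal N\to\W\times(0,\infty)^{2g},\qquad(\x,\uu,Q)\mapsto(\x,\ell,h)
\]
is a local analytic diffeomorphism. As in Theorem \ref{thm_main}, it remains to prove that it is proper.

We first show that $\re p\ge0$. We have $\re p=0$ on $(-\infty,0]$, and hence $\re p=\re\sqrt\lambda+o(1)$ at infinity. So a negative infimum would be attained at a point of $(0,\infty)$. This point cannot be interior to a band, where $\re p$ extends harmonically by even reflection. It cannot lie in $[u_j,x_j]$ either. Indeed, $\re p$ is constant on this interval, and at a point where $p'/\ii>0$ it decreases into the upper half-plane.

Now take a sequence in $\mathcal N$ whose images converge. If $\xi_g>x_g+2$, then $\re p(\xi_g)\ge0$ gives
\[
\sum_j\ell_j\ge\int_{x_g}^{\xi_g}\frac{|Q|}{2\mu}\,d\lambda\ge\int_{x_g+1}^{x_g+2}\frac{|Q|}{2\mu}\,d\lambda\ge\frac{\xi_g-x_g-2}{2(x_g+2)^{g+1/2}} .
\]
So all zeros of $Q$ are bounded, and we may assume that $Q$ and $\uu$ converge. Then $p'$ is locally uniformly bounded away from the limiting branch points. So is $p$, because $\re p(-1)=0$ and $\im p(x_g+1)=\sum h_j$. We must exclude collisions of branch points. As the $x_k$ stay apart, there are two cases.

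Suppose that $u_j,x_j,u_{j+1}$ merge, and put $\varepsilon=u_{j+1}-u_j$. On the shorter of the two intervals between these points, $|\lambda-\xi_j|\le\varepsilon$ and the distance to the third point is at least $\varepsilon/2$. The integral of $dp$ over this interval is then $O(\sqrt\varepsilon)$. This is impossible, since $h_j$ and $\ell_{j+1}$ have positive limits.

Suppose that exactly two points $a<b$ merge at $\lambda_*$. Write $p'=\varphi(\lambda)/\sqrt{(\lambda-a)(\lambda-b)}$, where $\varphi$ converges uniformly near $\lambda_*$ to a function $\varphi_*$. Then $|p(b)-p(a)|\to\pi|\varphi_*(\lambda_*)|$, so $\varphi_*(\lambda_*)\ne0$. It follows that $|p(\lambda_*+\eta)-p(b)|\to\infty$ for a small fixed $\eta>0$. But $p(\lambda_*+\eta)$ is bounded, and so is $p(b)$, which is a sum of some of the $\ell_j$ and $\ii h_j$. This contradiction proves properness.

\paragraph{Part 2: necessity.} Suppose that the family exists on $\W$ and that $h_m\le0$. By Corollary \ref{cor_local}, the family is analytic and $Q(u_m)\ne0$. The ratio $Q/X$ is positive somewhere in $(x_{m-1},u_m)$ and negative somewhere in $(u_m,x_m)$. So $\xi=\xi_m$ lies in $(x_{m-1},x_m)$ and never meets a branch point.

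Let $x_0$ vary and consider the vector field $\dot x_k=1/(\xi-x_k)$, $0\le k\le g$, which is one of the flows of \cite{GS}. It is translation invariant, so it defines a smooth vector field on $\W$. In Lemma \ref{lemma_var} we have $P=Q/(\xi-\lambda)$, and hence $\dot E_i=1/(\xi-E_i)$ for every branch point.

The distance between two branch points on the same side of $\xi$ therefore increases. Each interval $[x_{k-1},x_k]$ contains two such points, so its length stays bounded below. On the other hand, $D=x_g-x_0$ satisfies
\[
\dot D=-\frac{D}{(x_g-\xi)(\xi-x_0)}\le-\frac4D .
\]
A forward trajectory thus stays in a compact subset of $\W$ and exists for all times $t>0$. This contradicts $D(t)^2\le D(0)^2-8t$. $\Box$

\section{Periodic potentials, the KdV equation and comb regions}\label{sect_kdv}

\begin{corollary}\label{cor_kdv}
Fix $T>0$ and integers $0<n_1<\dots<n_g$. Consider the spectra with bottom $0$ of real $T$-periodic potentials for which all gaps with numbers other than $n_1,\dots,n_g$ are closed. For each $\x\in\W$, exactly one of these spectra has $x_j$ as an endpoint of the gap number $n_j$ for all $j$. The other endpoints are the values $u_j(\x)$ of the unique analytic solution of \eqref{mixed}, \eqref{diag} through the point $u_j=x_j=(\pi n_j/T)^2$.
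\end{corollary}
{\it Proof.} By the periodicity criterion recalled in Section \ref{sect_real}, these are the real spectra with $E_0=0$ and $q_j=\pi n_j/T$. Apply Theorem \ref{thm_main}. $\Box$

\medskip
The KdV flow preserves the spectrum and the period. So, up to a translation of $\lambda$, this one solution of the system gives the spectral curves of all smooth real $T$-periodic KdV solutions whose open gaps have numbers among $n_1,\dots,n_g$.

The quasi-momenta with $E_0=0$ and wavevector $\q$ are also the conformal maps of the upper half-plane onto the first quadrant with vertical slits based at $q_1,\dots,q_g$, normalized by $p(0)=0$ and $p\sim\sqrt\lambda$ \cite{MO}. Slits of zero length are allowed. Theorem \ref{thm_main} therefore solves an interpolation problem: for any $\x,\q\in\W$ there is exactly one such comb region whose conformal map satisfies $p(x_j)=q_j$ for all $j$.

\begin{remark}
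Two questions are not settled here. We do not know whether, for $g\ge2$, the rank one condition of Theorem \ref{thm_system} already follows from the compatibility conditions of \eqref{mixed}, \eqref{diag}. Also, Theorem \ref{thm_alpha} does not cover orderings other than \eqref{order}, or periods with some $\ell_j\le0$.
\end{remark}

\end{document}
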